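\documentclass[11pt]{article}
\usepackage{amsfonts,latexsym,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}^m}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\res}{\,\llcorner\,}
\newcommand{\ep}{\varepsilon}

\title{A sharp Trudinger-Moser type regularity criterion\\ in supercritical dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Trudinger-Moser inequality, solutions of $-\Delta_nu=\lambda f(u)$ in $\R^n$, with $f$ growing like $e^{|u|^{n/(n-1)}}$, need the energy $\alpha_n^{n-1}$ to blow up. We show that the same constant governs regularity in every dimension $N>n$, where no embedding and no scale invariance is available. We prove an $\ep$-regularity theorem for stationary solutions with the best possible constants. As a consequence, sequences with bounded energy concentrate on a rectifiable set of codimension $n$, with density at least $\alpha_n^{n-1}$. This set carries a stationary varifold when the weak limit is locally bounded. For the $p$-Laplacian with non-integer $p>2$ no energy is lost. The proof combines an induction over scales with a blow-up procedure.
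\end{abstract}

\section{Introduction}

Let $n\ge2$ and $n'=\frac n{n-1}$. Denote by $\omega_{n-1}$ the area of the unit sphere of $\R^n$, and put $\alpha_n=n\omega_{n-1}^{1/(n-1)}$. On a bounded domain $\Omega\subset\R^n$, the inequality of Trudinger \cite{T} and Moser \cite{M} reads
\begin{equation}\label{TM}
\sup_{u\in W^{1,n}_0(\Omega),\ \|\nabla u\|_n\le1}\ \int_\Omega e^{\alpha|u|^{n'}}dx<+\infty\quad\Longleftrightarrow\quad\alpha\le\alpha_n .
\end{equation}
Ruf \cite{R} for $n=2$, and Li and Ruf \cite{LR} for all $n$, found the corresponding inequality on $\R^n$, with the full Sobolev norm, and proved that it has extremals. The proof in \cite{LR} is a blow-up analysis of the equation
$$-\Delta_nu+|u|^{n-2}u=\lambda f(u),\qquad \Delta_nu=\dv(|\nabla u|^{n-2}\nabla u),$$
in which $f(t)$ grows like $e^{\beta|t|^{n'}}$. For such equations in $\R^n$, Lions' principle \cite{Lio} shows that solutions with bounded energy blow up at finitely many points at most, and that each interior point absorbs at least the energy
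\begin{equation}\label{E}
E=\Big(\frac{\alpha_n}\beta\Big)^{n-1}=\omega_{n-1}\Big(\frac n\beta\Big)^{n-1}.
\end{equation}
Finer results for $n=2$ are in \cite{AdS}, \cite{Dr}, \cite{MM}.

It is natural to ask what remains of this theory in $\R^N$ with $N>n$. There a function of $W^{1,n}$ need not be exponentially integrable, and solutions can be singular. For harmonic maps \cite{Lin} and for power nonlinearities \cite{Pa}, \cite{WW}, the passage beyond the critical dimension rests on scale invariance and on a monotone quantity. Among exponential equations, the scale invariant Liouville equation was treated by Da Lio \cite{DL} and Da Lio and Hyder \cite{DH} for $N=3$. Their question about $N>3$ was answered recently by Fu, Wang, Wang and Wu \cite{FWWW}:

\begin{thmA}
For every $N\ge3$ there is $\ep_N>0$ such that a stationary solution of $-\Delta u=e^u$ in $B_2\subset\R^N$ with $\int_{B_2}(|\nabla u|^2+e^u)dx\le\ep_N$ is smooth in $B_{1/2}$.
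\end{thmA}

Here we treat the whole range of exponential growth up to the critical one, for the $p$-Laplacian, and we determine the exact threshold. Let
$$2\le p<N,\qquad p'=\frac p{p-1},\qquad m=N-p,$$
and consider, in an open set $\Omega\subset\R^N$,
\begin{equation}\label{eq}
-\Delta_pu+\sigma|u|^{p-2}u=\lambda f(u),\qquad \lambda,\sigma\in[0,1].
\end{equation}
We assume that $f$ is continuous, and that $f$ and $F(t)=\int_0^tf$ satisfy, for some $\beta,C_0>0$,
\begin{gather}
\limsup_{|t|\to\infty}|t|^{-p'}\log(1+|f(t)|)\le\beta,\label{F1}\\
|F(t)|\log(2+|F(t)|)\le C_0\big(tf(t)+C_0\big)\quad\hbox{for all }t.\label{F2}
\end{gather}
This covers the nonlinearity of \cite{LR}, as well as $e^t$ and $|t|^{a-1}te^{\beta|t|^b}$ with $a>0$, $0<b\le p'$. Put $G(t)=\lambda F(t)-\frac\sigma p|t|^p$. A {\it stationary solution} is a weak solution $u\in W^{1,p}_{loc}(\Omega)$ with $\lambda uf(u)\in L^1_{loc}(\Omega)$ such that
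\begin{equation}\label{stat}
\mathcal T_u(X):=\int_\Omega\Big[\Big(\frac{|\nabla u|^p}p-G(u)\Big)\dv X-|\nabla u|^{p-2}\langle DX,\nabla u\otimes\nabla u\rangle\Big]dx=0
\end{equation}
for all $X\in C_0^\infty(\Omega,\R^N)$. Every locally bounded weak solution is of class $C^1$ \cite{Di}, and therefore stationary \cite{DMS}. No sign condition is imposed on $u$.

Let $u_{x,r}$ be the mean of $u$ over $B_r(x)$, and set
$$D(x,r)=r^{-m}\int_{B_r(x)}|\nabla u|^pdy,\qquad M(x,r)=\frac{\beta|u_{x,r}|^{p'}}{p\log(1/r)}\quad(r<1).$$
When $m$ is an integer, $b_m$ is the volume of the unit ball of $\R^m$. Our main result is:

\begin{thm}\label{t1}
Given $\delta\in(0,1)$ and $K>0$, there are $r_0,\tau\in(0,1)$ and $C>0$, depending only on $N,p,f,\beta,\delta,K$, with the following property. Let $u$ be a stationary solution of \eqref{eq} in $B_r(x)$, $r\le r_0$. If $p=n$ is an integer, assume
\begin{equation}\label{crit}
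\frac{D(x,r)}{b_mE}+M(x,r)^{n-1}\le1-\delta .
\end{equation}
If $p$ is not an integer, assume only $D(x,r)\le K$ and $M(x,r)\le1-\delta$. Then $u\in C^1(B_{\tau r}(x))$ and
$$|u-u_{x,r}|+r|\nabla u|\le C\quad\hbox{in }B_{\tau r}(x).$$
\end{thm}

Condition \eqref{crit} is sharp. For the nonlinearity of \cite{LR}, the theorem fails if $1-\delta$ is replaced by $1+\delta$, whichever way the two terms share the sum (section 6).

Theorem A is contained in the case $p=2$, $f=e^t$. Indeed, for $x\in B_1$ put $c=u_{x,1}$ and $R=e^{c/2}$. Then $R$ is small by Jensen's inequality, and $u(x+y/R)-c$ solves the same equation in $B_R$, with mean zero and small $D(0,R)$.

Further, we obtain the analogue of Lions' principle.

\begin{thm}\label{t2}
Let $u_k$ be stationary solutions of \eqref{eq} with parameters $\lambda_k\to\lambda$, $\sigma_k\to\sigma$, and let $u_k\wto u$ in $W^{1,p}(\Omega)$. Then $u$ is a weak solution. Along a subsequence, $u_k\to u$ in $C^1_{loc}(\Omega\setminus\Sigma)$, where $\Sigma$ is relatively closed and has locally finite $\Hm$ measure. Moreover:

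i) If $p$ is not an integer, or if \eqref{F1} holds for every $\beta>0$, then $\Hm(\Sigma)=0$, $u_k\to u$ strongly in $W^{1,p}_{loc}(\Omega)$, and $u$ is stationary.

ii) If $p=n$ is an integer, then $\Sigma$ is $m$-rectifiable,
$$|\nabla u_k|^ndx\wto|\nabla u|^ndx+\theta\,\Hm\res\Sigma\qquad\hbox{with}\qquad\theta\ge E\quad\Hm\hbox{-a.e. on }\Sigma,$$
and $\int_\Sigma\theta\dv_\Sigma X\,d\Hm=-n\mathcal T_u(X)$ for all $X\in C_0^\infty(\Omega,\R^N)$.

iii) Suppose that $u$ is locally bounded, as it is when $\lambda=0$. Then $\Sigma=\emptyset$ in case i), and in case ii) $(\Sigma,\theta)$ is a stationary varifold with support $\Sigma$.
\end{thm}

So the blow-up points of the critical dimension become generalized minimal submanifolds of codimension $n$. The value $\theta=E$ occurs (section 7). We will also see that a stationary solution is $C^1$ outside a closed $\Hm$-null set (Corollary \ref{partial}), and that this set can be non-empty. We have not found results of this type in the literature for critical growth, or for $p\neq2$. We do not prove that $\theta/E$ is an integer, or that $u$ is always stationary in case ii). For harmonic maps the weak limit need not be stationary \cite{DLL}.

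The main difficulty is that the energy ratio is not monotone. Its growth as $r\to0$ is governed by $\int P(x,r)\frac{dr}r$, where
$$P(x,r)=r^{-m}\int_{B_r(x)}|G(u)|dy,$$
and the equation only gives $P\lesssim D/\log(1/r)$, which is not integrable. We overcome this in two ways. In section 2 we show that $\int P/D\,\frac{dr}r$ is finite at almost every point for the energy measure, because $G\in L\log L$. In section 3 we show that, if the means of $u$ obey a Moser type bound down to a scale $t$, then essentially $P\lesssim D/\log(1/t)$ at all larger scales. This is integrable over $r\ge t$, uniformly in $t$, and it yields the same bound at the scale $t/2$. We thus get Theorem \ref{t1} for small $D$. In section 4 we reach the sharp constant by blowing up and applying Moser's estimate on an $n$-dimensional slice. Theorem \ref{t2} follows in section 5.

The use of defect measures, the choice of a slice and of a first scale of concentration follow Lin \cite{Lin}. Slices and an $L\log L$ bound also appear in \cite{FWWW}. For limits of stress tensors see \cite{AS}, \cite{RM}, and for the identity in ii) see \cite{LT}. Compactness for non-integer exponents is known for other equations, see \cite{NVV}, \cite{WW}.

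\section{The monotonicity formula}

We write $\Theta^*(x)=\limsup_{r\to0}r^{-m}\mu(B_r(x))$ for a Radon measure $\mu$. We use the following known facts.

\medskip
(a) \cite{S}, \cite{Di}: Let $q=3N$. If $v\in W^{1,p}(B_2)$ and $\Delta_pv\in L^q(B_2)$, then $v\in C^{1,\alpha}(\overline{B_1})$ for some $\alpha=\alpha(N,p)>0$, with a bound depending only on $N,p$ and these two norms.

(b) \cite[Theorem 6.9]{Ma}: If $\Theta^*\ge t$ on a Borel set $A$, then $\mu(A)\ge c\,t\Hm(A)$. If $\Theta^*\le t$ on $A$, then $\mu(A)\le Ct\Hm(A)$.

(c) Marstrand and Preiss, see \cite[Chapters 14--17]{Ma}, \cite{Pr}: If $\nu\ne0$ and $\lim_{r\to0}r^{-m}\nu(B_r(x))$ exists in $(0,\infty)$ for $\nu$-a.e. $x$, then $m$ is an integer and $\nu=\theta\Hm\res\Sigma_0$ with $\Sigma_0$ rectifiable. Moreover, $r^{-m}\nu(x+r\,\cdot)\wto\theta(x)\Hm\res\Pi_x$ for $\nu$-a.e. $x$, where $\Pi_x$ is the tangent plane.
\medskip

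Let $\mu$ be a Radon measure on $\Omega$, let $S$ be a measure with values in the nonnegative symmetric matrices and with trace $\mu$, and let $G\in L^1_{loc}$. We call $(\mu,S,G)$ a {\it stationary triple} if
\begin{equation}\label{triple}
\int\dv X\,\Big(\frac1p\,d\mu-G\,dy\Big)=\int\langle DX,dS\rangle\qquad\hbox{for all }X\in C_0^\infty(\Omega,\R^N).
\end{equation}
A stationary solution gives the triple $(|\nabla u|^pdy,\ |\nabla u|^{p-2}\nabla u\otimes\nabla u\,dy,\ G(u))$. For a general triple we put $D(x,r)=r^{-m}\mu(B_r(x))$ and $P(x,r)=r^{-m}\int_{B_r(x)}|G|$, and we let $\tilde P$ be $P$ without the absolute value. Given the center $x$, we write $e=\frac{y-x}{|y-x|}$.

\begin{lem}\label{mono}
If $B_R(x)\subset\subset\Omega$ and $0<\rho<R$, then
$$\frac{D(x,\rho)}p-\tilde P(x,\rho)+\int_{B_R(x)\setminus B_\rho(x)}\frac{\langle e\otimes e,dS\rangle}{|y-x|^m}=\frac{D(x,R)}p-\tilde P(x,R)+p\int_\rho^R\tilde P(x,t)\frac{dt}t .$$
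\end{lem}

\begin{proof}
Let $x=0$. Approximating the radii from below, we may assume that $\mu$ does not charge the two spheres. Then \eqref{triple} holds for $X=h(|y|)y$, where $h(t)=(\max\{t,\rho\}^{-m}-R^{-m})^+$. With $t=|y|$ we have $DX=hI+th'e\otimes e$, so
$$\int(mh+th')\Big(\frac1p\,d\mu-G\,dy\Big)-p\int hG\,dy-\int th'\langle e\otimes e,dS\rangle=0 .$$
Now insert $mh+th'=m(\rho^{-m}1_{B_\rho}-R^{-m}1_{B_R})$ and $h(|y|)=m\int_\rho^Rs^{-m-1}1_{B_s}(y)ds$, and divide by $m$.
\end{proof}

If $G=0$, it follows that $D(x,\cdot)$ is nondecreasing. Then $\Theta(x)=\lim_{r\to0}D(x,r)$ exists everywhere and is upper semicontinuous. In general we have:

\begin{lem}\label{dens}
If $|G|\log(2+|G|)\in L^1_{loc}$, then $\Theta(x)=\lim_{r\to0}D(x,r)$ exists and is finite for $\mu$-a.e. $x$.
\end{lem}

\begin{proof}
Let $P^*(x,t)=t^{-m}\int_{B_t(x)\cap\{|G|>1/t\}}|G|$, so that $P\le P^*+Ct^{p-1}$. For $x\in\supp\mu$ put
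$$I(x,R)=\int_0^R\frac{P^*(x,t)}{D(x,t)}\frac{dt}t .$$
Any ball $B_t(y)$ is covered by $C(N)$ sets of diameter less than $t$. Hence $\int_{B_t(y)}\mu(B_t(x))^{-1}d\mu(x)\le C(N)$. For a compact set $\Gamma$ and small $R$, Fubini's theorem gives
$$\int_\Gamma I(x,R)\,d\mu(x)\le C\int_{\Gamma+B_R}|G|\log^+(R|G|)\,dy<+\infty .$$
So $I(x,R)\to0$ as $R\to0$, for $\mu$-a.e. $x$. Fix such a point and put $Y(\rho)=\sup_{\rho\le t\le R}D(x,t)$. Since $P(x,t)\le C\int_t^{2t}P(x,s)\frac{ds}s$, Lemma \ref{mono} yields
$$Y(\rho)\le C(x,R)+C\int_\rho^RP(x,s)\frac{ds}s\le C'(x,R)+C\,I(x,R)\,Y(\rho),$$
with $C=C(N,p)$. Taking $R$ small, we see that $Y$ is bounded. Consequently $\int_0^RP(x,s)\frac{ds}s<\infty$ and $P(x,t)\to0$. By Lemma \ref{mono}, $\frac1pD(x,t)-\tilde P(x,t)+p\int_0^t\tilde P(x,s)\frac{ds}s$ is monotone in $t$, so the limit exists.
\end{proof}

\begin{lem}\label{rect}
In the situation of Lemma \ref{dens}, let $\nu$ be the singular part of $\mu$. Suppose that $\nu\ne0$ and $\Theta>0$ $\nu$-a.e. Then $p$ is an integer, $\nu=\theta\Hm\res\Sigma_0$ with $\Sigma_0$ rectifiable, and $\Theta=b_m\theta$ $\nu$-a.e. The singular part of $S$ is $\frac1p\pi^\perp\nu$, where $\pi^\perp(x)$ is the orthogonal projection onto $\Pi_x^\perp$. For $\nu$-a.e. $x$,
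\begin{equation}\label{tangent}
r^{-m}\mu(x+r\,\cdot)\wto\theta(x)\Hm\res\Pi_x,\qquad r^{-m}S(x+r\,\cdot)\wto\frac{\theta(x)}p\,\pi^\perp(x)\,\Hm\res\Pi_x .
\end{equation}
\end{lem}

\begin{proof}
The singular part of $S$ is $A\nu$, with $A\ge0$ of trace $1$. By the differentiation theorem, for $\nu$-a.e. $x$ the measures $\mu-\nu$, $|S-A(x)\nu|$ and $|G|dy$ give $B_r(x)$ a mass $o(\nu(B_r(x)))$. So $\nu$ has the density $\Theta\in(0,\infty)$ almost everywhere, and (c) applies. Rescaling \eqref{triple} around a typical point, we get
$$\int_{\Pi_x}\langle I-pA(x),DX\rangle\,d\Hm=0 .$$
The choice $X=\varphi(y)(y\cdot a)\,b$, with $a\perp\Pi_x$ and $b$ arbitrary, gives $A(x)a=a/p$. As $\Pi_x^\perp$ has dimension $p$, and $A(x)\ge0$ has trace $1$, we conclude that $A=\pi^\perp/p$.
\end{proof}

Next we look at the means. Integrating $t\frac d{dt}v_{x,t}=|B_t|^{-1}\int_{B_t(x)}\nabla v\cdot(y-x)\,dy$, we get for $\rho<R$
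\begin{equation}\label{mean}
|v_{x,\rho}-v_{x,R}|\le C\int_{B_R(x)}|\nabla v\cdot e|\,\max\{|y-x|,\rho\}^{1-N}dy .
\end{equation}

\begin{lem}\label{Z}
For $u\in W^{1,p}_{loc}(\Omega)$, the set $Z(u)=\{x:\liminf_{r\to0}M(x,r)>0\}$ is $\Hm$-null.
\end{lem}

\begin{proof}
We may assume $u\in W^{1,p}(\R^N)$. If the claim fails, Frostman's lemma gives a measure $\zeta\ne0$, compactly supported in $Z(u)$, with $\zeta(B_\rho(y))\le\rho^m$ for all balls. Let $r\le\frac12$ and
$$k=\sum_{1\le2^j\le2/r}k_j,\qquad k_j(y)=2^{j(N-1)}\zeta(B_{2^{-j}}(y)).$$
Then $k_j\le2^{j(p-1)}$ and $\int k_j\le C2^{-j}$. The terms with $2^{j(p-1)}\le t/4$ add up to at most $t/2$. Chebyshev's inequality for the other terms gives $|\{k>t\}|\le Ct^{-p'}$. Since $k\le Cr^{1-p}$ and $k$ is supported in a fixed ball, $\|k\|_{p'}^{p'}\le C\log\frac1r$. By \eqref{mean},
$$\int|v_{x,r}-v_{x,1}|\,d\zeta(x)\le C\int|\nabla v|\,k\,dy\le C\|\nabla v\|_p\Big(\log\frac1r\Big)^{1/p'} .$$
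Take $v=u-\varphi$, with $\varphi\in C_0^\infty$ arbitrarily close to $u$. It follows that $\int|u_{x,r}|\,d\zeta=o((\log\frac1r)^{1/p'})$, which contradicts Fatou's lemma.
\end{proof}

\section{The case of small energy}

We say that a stationary solution has {\it level} $\Lambda$ if its parameters satisfy $\lambda,\sigma\le e^{-\Lambda}$. If $u$ has level $\Lambda\ge0$, then $u(x+r\,\cdot)$ has level $\Lambda+p\log\frac1r$. The quantities $D$ and $P$ are invariant under this scaling.

\begin{pro}\label{small}
For $\delta\in(0,1)$ there are $\ep=\ep(\delta)>0$, $\Lambda_0\ge1$ and $C$ such that the following holds. Let $w$ be a stationary solution of level $\Lambda\ge\Lambda_0$ in $B_1$, whose mean $c=w_{0,1}$ satisfies $\beta|c|^{p'}\le(1-\delta)\Lambda$. Then

a) $P(0,\frac12)\le C(1+D(0,1))/\Lambda$;

b) if $D(0,1)\le\ep$, then $\|\Delta_pw\|_{L^q(B_{1/4})}\le C/\Lambda$ and $\|w-c\|_{C^{1,\alpha}(B_{1/8})}\le C$.
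\end{pro}

In this section, constants depend only on $N,p,f,\beta,\delta$. We set
$$\eta=\frac\delta4,\qquad\beta_1=\frac{1-3\eta}{1-4\eta}\,\beta,\qquad\gamma=\frac1q,\qquad\kappa=e^{-\eta\Lambda}.$$
By \eqref{F1} there is $C_1\ge1$ with $1+|t|^p+|f(t)|+|F(t)|\le C_1e^{\beta_1|t|^{p'}}$. For $0<\rho\le1$ define
$$L(\rho)=\Big(\frac{(1-\eta)\Lambda+\gamma\log(1/\rho)}{\beta_1}\Big)^{1/p'},\qquad\ell(\rho)=(1-\eta)^{1/p'}L(\rho),\qquad T(\rho)=C_1\kappa\rho^{-\gamma}.$$
These are decreasing functions of $\rho$, and
\begin{equation}\label{LT}
e^{-\Lambda}\big(1+|t|^p+|f(t)|+|F(t)|\big)\le T(\rho)\qquad\hbox{when }|t|\le L(\rho).
\end{equation}
If $\Lambda_0$ is large, then $L-\ell\ge\frac\eta2L\ge1$.

We have $\beta_1|c|^{p'}\le(1-3\eta)\Lambda$ and $\beta_1\ell(\rho)^{p'}\ge(1-2\eta)\Lambda+\frac\gamma2\log\frac1\rho$. Since $(a+b)^{p'}\le(1+\eta)a^{p'}+Cb^{p'}$, there is a constant $\ep_0>0$ such that
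\begin{equation}\label{room}
|c|+\ep_0\Big(1+\log\frac1\rho\Big)^{1/p'}\le\ell(\rho)\qquad\hbox{for }0<\rho\le1 .
\end{equation}
Finally, suppose that $|w_{y,s}|\le\ell(s)$ for all $y$ in a set $A$ with $A+B_s\subset B_1$. Since $L-\ell\ge1$,
\begin{equation}\label{distr}
|\{y\in A:|w(y)|>L(s)\}|\le\int_A|w(y)-w_{y,s}|^pdy\le s^p\int_{A+B_s}|\nabla w|^pdy .
\end{equation}

\begin{lem}\label{Pest}
Let $B_{2\rho}(x)\subset B_1$, $0<t\le\rho$ and $|w_{x,2\rho}|\le\ell(\rho)$. If $t<\rho$, assume also that $|w_{y,s}|\le\ell(s)$ for $y\in B_\rho(x)$ and $t\le s\le\rho$. Then
$$P(x,\rho)\le C\Big(\frac1{\Lambda+\log(1/t)}+\kappa\rho\Big)D(x,2\rho)+C\kappa\rho .$$
\end{lem}

\begin{proof}
Write $D=D(x,2\rho)$. By Poincar\'e's inequality and \eqref{LT},
\begin{equation}\label{lower}
e^{-\Lambda}\rho^{-m}\int_{B_{2\rho}(x)}(1+|w|^p)\,dy\le C\rho^p\big(T(\rho)+e^{-\Lambda}D\big)\le C\kappa\rho(1+D).
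\end{equation}
This takes care of the term $\frac\sigma p|w|^p$ in $G(w)$. To estimate $\lambda|F(w)|$, we split $B_\rho(x)$ into $H=\{\lambda|F(w)|>T(t)\}$ and its complement.

On $H$ we have $|w|>L(t)\ge L(\rho)$ by \eqref{LT}, and
\begin{equation}\label{logF}
\log(2+|F(w)|)\ge(1-\eta)\Lambda+\gamma\log\frac1t .
\end{equation}
Let $\psi(s)=\operatorname{sgn}(s)(|s|-\ell(\rho))^+$, and let $\varphi$ be a cut-off function for $B_\rho(x)\subset B_{2\rho}(x)$. We test the equation with $\varphi^p\psi(w)$. This is justified by truncation, since $\lambda wf(w)\in L^1_{loc}$. As $|\psi(w)|\le|w-w_{x,2\rho}|$, the inequalities of H\"older and Poincar\'e give
$$\lambda\int\varphi^p\psi(w)f(w)\,dy\le C\rho^mD+\sigma\int_{B_{2\rho}(x)}|w|^pdy .$$
The quotient $\psi(w)/w$ lies in $[0,1]$, and is at least $\eta/2$ on $H$. So \eqref{F2} and \eqref{lower} yield
$$\lambda\int_H|F(w)|\log(2+|F(w)|)\,dy\le C\lambda\int\varphi^p\frac{\psi(w)}w\big(wf(w)+C_0\big)dy\le C\rho^m(D+\kappa\rho).$$
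By \eqref{logF}, the contribution of $H$ has the required bound.

The set where $\lambda|F(w)|\le T(\rho)$ contributes at most $C\rho^pT(\rho)\le C\kappa\rho$ to $P(x,\rho)$. If $t=\rho$, we are done. Otherwise, the rest of $B_\rho(x)\setminus H$ is covered by the sets
$$\{T(s_k)<\lambda|F(w)|\le T(s_k/2)\},\qquad s_k=2^{-k}\rho\ge t,\quad k\ge0 .$$
By \eqref{LT} and \eqref{distr}, the $k$-th set has measure at most $Cs_k^p\rho^mD$. Together they contribute at most $C\kappa D\sum_ks_k^{p-\gamma}\le C\kappa\rho D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
Part a) is Lemma \ref{Pest} with $x=0$ and $t=\rho=\frac12$, because $\kappa\le C/\Lambda$.

For b), let $U_j$ be the ball around $0$ of radius $\frac14+\frac1{4(j+1)}$. We prove by induction on $j\ge1$:
\begin{equation}\label{Hj}
|w_{x,\rho}|\le\ell(\rho)\qquad\hbox{for }x\in U_j,\quad2^{-j}\le\rho\le\tfrac12 .
\end{equation}
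For $\frac14\le\rho\le\frac12$ we have $|w_{x,\rho}-c|\le C\ep^{1/p}$. So by \eqref{room} the cases $j=1,2$ hold if $\ep$ is small. Suppose that \eqref{Hj} holds up to some $j\ge2$, and let $x\in U_{j+1}$.

For $2^{-j-1}\le\rho\le\frac14$ we have $|w_{x,2\rho}|\le\ell(2\rho)\le\ell(\rho)$. Put
$$i=\min\Big\{\Big\lfloor\frac j2\Big\rfloor,\Big\lfloor\frac1{16\rho}\Big\rfloor\Big\},\qquad t=\min\{\rho,2^{-i}\}.$$
If $t<\rho$, then $i\ge1$, and the radii of $U_i$ and $U_{j+1}$ differ by at least $\frac1{8(i+1)}\ge\rho$. Hence $B_\rho(x)\subset U_i$, and the case $i$ of \eqref{Hj} provides the second hypothesis of Lemma \ref{Pest}. In any case $\Lambda+\log\frac1t\ge\frac12(1+i)$. Therefore
\begin{equation}\label{gain}
P(x,\rho)\le C\min\Big\{\frac1\Lambda,\ \frac1j+\rho\Big\}D(x,2\rho)+C\kappa\rho\qquad\hbox{for }2^{-j-1}\le\rho\le\tfrac14 .
\end{equation}
Now set
$$W(\rho)=\int_{B_{1/4}(x)\setminus B_\rho(x)}\frac{|\nabla w\cdot e|^p}{|y-x|^m}\,dy,\qquad Y(\rho)=W(\rho)+\sup_{\rho\le s\le1/2}D(x,s).$$
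Since $p\ge2$, we have $|\nabla w\cdot e|^p\le|\nabla w|^{p-2}(\nabla w\cdot e)^2$. So Lemma \ref{mono} with $R=\frac14$ and \eqref{gain} give
$$Y(\rho)\le C(\ep+\kappa)+\frac C\Lambda Y(\rho)+C\int_\rho^{1/4}\Big(\frac1j+s\Big)Y(s)\frac{ds}s .$$
For $\Lambda_0$ large, the second term on the right is absorbed. The point is that
$$\int_{2^{-j-1}}^{1/4}\Big(\frac1j+s\Big)\frac{ds}s\le1 .$$
By Gronwall's lemma, $Y\le C(\ep+\kappa)$ on $[2^{-j-1},\frac14]$, with $C$ independent of $j$.

We split the integral in \eqref{mean} at $|y-x|=\rho$ and use H\"older's inequality. As $(1-N+\frac mp)p'=-N$, we obtain
$$|w_{x,\rho}-w_{x,1/4}|\le CD(x,\rho)^{1/p}+CW(\rho)^{1/p}\Big(\log\frac1\rho\Big)^{1/p'}.$$
Thus $|w_{x,\rho}|\le|c|+C(\ep+\kappa)^{1/p}(1+\log\frac1\rho)^{1/p'}$. We fix $\ep$ and $\Lambda_0$ so that $C(\ep+\kappa)^{1/p}\le\ep_0$. Then \eqref{room} completes the induction.

We now know that $|w_{y,s}|\le\ell(s)$ for all $y\in B_{1/4}$ and $s\le\frac12$. By \eqref{LT}, $|\Delta_pw|\le T(s)$ where $|w|\le L(s)$. Using \eqref{distr} and $\gamma q=1<p$, we get
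$$\int_{B_{1/4}}|\Delta_pw|^qdy\le CT(\tfrac12)^q+\ep\sum_{k\ge1}T(2^{-k-1})^q\,2^{-kp}\le C\kappa^q .$$
The $C^{1,\alpha}$ bound follows from (a).
\end{proof}

\begin{cor}\label{partial}
A stationary solution $u$ is of class $C^1$ outside a relatively closed $\Hm$-null set.
\end{cor}

\begin{proof}
Since $|\nabla u|^p\in L^1_{loc}$, we have $D(x,r)\to0$ for $\Hm$-a.e. $x$ \cite[\S2.4.3]{EG}. If moreover $x\notin Z(u)$, there are arbitrarily small $r$ with $M(x,r)\le\frac12$ and $D(x,r)\le\ep(\frac12)$. Proposition \ref{small} applies to $u(x+r\,\cdot)$, so $u$ is $C^1$ near $x$. Now use Lemma \ref{Z}.
\end{proof}

\section{Blow up analysis}

Suppose that Theorem \ref{t1} fails for some $\delta$ and $K$. For each $k$ we take a counterexample with $r_0=\tau=1/k$ and $C=k$, and we rescale it to the unit ball. We obtain stationary solutions $w_k$ in $B_1$, of level $\Lambda_k\to\infty$ and with means $c_k$. The functions $v_k=w_k-c_k$ are bounded in $W^{1,p}(B_1)$, but no subsequence is bounded in $C^1$ near $0$. We write $D_k$ and $(\mu_k,S_k,G_k)$ for the quantities belonging to $w_k$. Passing to a subsequence, we may assume
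$$v_k\wto v,\qquad\mu_k\wto\mu,\qquad S_k\wto S,\qquad\frac{\beta|c_k|^{p'}}{\Lambda_k}\to M<1 .$$

We call a ball $B_\rho(x)$ {\it $\delta'$-admissible} for $w_k$ if
$$\beta|(w_k)_{x,\rho}|^{p'}\le(1-\delta')\Big(\Lambda_k+p\log\frac1\rho\Big).$$
For large $k$, Proposition \ref{small} applies to all such balls with $\rho\le1$, after rescaling. On a fixed ball the mean of $w_k$ is $c_k+O(1)$. So each fixed ball in $B_1$ is $\delta_0$-admissible for large $k$, with $\delta_0=\frac{1-M}2$.

\begin{lem}\label{limit}
$(\mu,S,0)$ is a stationary triple, the singular part $\nu$ of $\mu$ has $0$ in its support, and $\Theta\ge\ep(\delta_0)$ on $\supp\nu$.
\end{lem}

\begin{proof}
By Proposition \ref{small} a), $G_k\to0$ in $L^1_{loc}(B_1)$. This proves the first claim. So $\Theta$ exists everywhere, and $\Sigma=\{\Theta\ge\ep(\delta_0)\}$ is relatively closed. By (b), $\Hm(\Sigma)<\infty$.

If $x\notin\Sigma$, then $D_k(x,\rho)\le\ep(\delta_0)$ for some $\rho$ and all large $k$. By Proposition \ref{small} b), near $x$ the $v_k$ are bounded in $C^{1,\alpha}$ and $\Delta_pv_k\to0$. Hence $0\in\Sigma$, $v_k\to v$ in $C^1_{loc}(B_1\setminus\Sigma)$, and $v$ is $p$-harmonic outside $\Sigma$. A set of finite $\mathcal H^{N-p}$ measure has $p$-capacity zero \cite[\S4.7.2]{EG}, and is thus removable for $p$-harmonic functions of class $W^{1,p}$. So $v$ is $p$-harmonic in $B_1$, and $v\in C^1(B_1)$.

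We have $\mu=|\nabla v|^pdx+\nu$ with $\nu=\mu\res\Sigma$, and the first summand has density zero at every point. It follows that $\supp\nu=\Sigma$.
\end{proof}

By Lemmas \ref{rect} and \ref{limit}, $p$ must be an integer. This proves Theorem \ref{t1} for non-integer $p$. From now on $p=n$, and $\nu=\theta\Hm\res\Sigma_0$.

\begin{lem}\label{sharp}
We have $\theta\ge E(1-M^{n-1})$ $\nu$-almost everywhere.
\end{lem}

\begin{proof}
Fix a point $x$ at which \eqref{tangent} holds and $\theta=\theta(x)>0$. Suppose that
$$\theta<\theta'<E(1-M^{n-1}).$$
We use coordinates $(z,y)\in\R^m\times\R^n$ with $\Pi_x=\R^m\times\{0\}$. We replace $w_k$ by $w_k(x+\rho_k\,\cdot)$, where $\rho_k\to0$ sufficiently slowly. The new functions still have level $\Lambda_k$, and their domains exhaust $\R^N$. Since $v$ is continuous, their means on $B_1$ are $c_k+O(1)$. By \eqref{tangent},
\begin{equation}\label{flat}
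|\nabla w_k|^ndx\wto\theta\Hm\res\Pi_x,\qquad|\nabla w_k|^{n-2}|\nabla_zw_k|^2\to0\quad\hbox{in }L^1_{loc}.
\end{equation}

{\it Step 1: choice of a slice.} Put
$$e_k(z)=\int_{B^n_1}|\nabla w_k|^n(z,y)\,dy,\qquad h_k(z)=\int_{B^n_1}\big(|\nabla w_k|^{n-2}|\nabla_zw_k|^2\big)(z,y)\,dy .$$
Then $\int_{B^m_1}e_k\to\theta b_m$, the integrals $\int_{B^m_2}e_k$ are bounded, and $\int_{B^m_2}h_k\to0$. By Chebyshev's inequality, the measure of $\{z\in B_1^m:e_k\le\theta'\}$ is bounded from below for large $k$. By Corollary \ref{partial}, the singular set of $w_k$ projects onto a null set of $\R^m$. So the Hardy-Littlewood maximal theorem provides a constant $K_1$, numbers $\delta_k\to0$ and points $z_k\in B^m_1$ such that $w_k$ is $C^1$ near $\{z_k\}\times\overline{B_1^n}$, $e_k(z_k)\le\theta'$, and
\begin{equation}\label{max}
\int_{B^m_\rho(z_k)}e_k\,dz\le K_1\rho^m,\qquad\int_{B^m_\rho(z_k)}h_k\,dz\le\delta_k\rho^m\qquad\hbox{for all }\rho\le1 .
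\end{equation}

{\it Step 2: there is $\delta_1>0$ such that, for large $k$, all the balls $B_\rho((z_k,y))$ with $|y|\le\frac12$ and $\rho\le\frac14$ are $\delta_1$-admissible.}

Let $a(\rho)$ be the mean of $w_k(z_k,\cdot)$ over $B^n_\rho(y)$, and let $\bar a(\rho)$ be its mean over $\partial B^n_\rho(y)$. By the trace and Poincar\'e inequalities in $\R^n$, $|a-\bar a|\le C$. With $s=\log\frac1\rho$, H\"older's inequality gives Moser's estimate
$$|\bar a(\rho)-\bar a(\tfrac14)|\le\frac1{\omega_{n-1}}\int_{\rho<|\xi|<1/4}\frac{|\nabla w_k(z_k,y+\xi)|}{|\xi|^{n-1}}\,d\xi\le\Big(\frac{\theta'}{\omega_{n-1}}\Big)^{1/n}s^{1/n'}.$$
For $t\le\rho$, let $A(t)$ be the mean of $w_k$ over $B^m_t(z_k)\times B^n_\rho(y)$. Then $A(0+)=a(\rho)$. The derivative $|A'(t)|$ is at most the mean of $|\nabla w_k|$ over this cylinder, which is at most $C/\rho$ by \eqref{max}. Hence $|A(\rho)-a(\rho)|\le C$. By Poincar\'e's inequality and \eqref{max}, $A(\rho)$ differs from $(w_k)_{(z_k,y),\rho}$ by at most $C$. We use this for the radii $\rho$ and $\frac14$, and we recall \eqref{E}. Uniformly in $y$ and $\rho$, we find
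\begin{align*}
\beta^{1/n'}|(w_k)_{(z_k,y),\rho}|&\le\big((M+o(1))\Lambda_k\big)^{1/n'}+\Big(\frac{\theta'}E\Big)^{1/n}(ns)^{1/n'}\\
&\le\Big(M^{n-1}+\frac{\theta'}E+o(1)\Big)^{1/n}(\Lambda_k+ns)^{1/n'}.
\end{align*}
The last step is H\"older's inequality for sums of two terms. Since $M^{n-1}+\theta'/E<1$, the claim follows.

\medskip
{\it Step 3: choice of a scale.} Let $\ep_1=\min\{\ep(\delta_1),\frac12\theta b_m\}$ and
$$Q_k(\rho)=\max_{|y|\le1/2}D_k((z_k,y),\rho),\qquad0<\rho\le\tfrac14 .$$
The function $Q_k$ is continuous, and it tends to $0$ as $\rho\to0$ because $w_k$ is $C^1$ near the slice. By \eqref{flat}, $D_k((z_k,0),\rho)\to\theta b_m$ locally uniformly in $\rho\in(0,\frac14]$. So there are $t_k\to0$ and $y_k$ with
$$Q_k(t_k)=D_k((z_k,y_k),t_k)=\ep_1 .$$
Moreover $y_k\to0$. Indeed, if $|y_k|\ge2a>0$ along a subsequence, then $D_k((z_k,y_k),a)\to0$ by \eqref{flat}. By Step 2 and Proposition \ref{small} b), $\nabla w_k$ is then bounded on $B_{a/8}((z_k,y_k))$. This forces $Q_k(t_k)\to0$.

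\medskip
{\it Step 4: the second blow-up.} Set $V_k(\xi)=w_k((z_k,y_k)+t_k\xi)-w_k(z_k,y_k)$. By \eqref{max}, Step 2 and Proposition \ref{small} a), a subsequence of the rescaled triples converges to a stationary triple $(\hat\mu,\hat S,0)$ on $\R^N$. It satisfies
$$\hat\mu(\overline{B_1})\ge\ep_1,\qquad\hat\mu(B^m_R\times\R^n)\le K_1R^m\quad\hbox{for all }R .$$
By the second inequality in \eqref{max}, the diagonal entries of $\hat S$ in the $z$-directions vanish. As $\hat S\ge0$, so do the corresponding rows and columns. Taking $X$ parallel to $\R^m\times\{0\}$ in \eqref{triple}, we see that $\hat\mu$ is invariant under translations in $z$.

For each $y\in\R^n$ and large $k$, the energy of $V_k$ in $B_1((0,y))$ is at most $Q_k(t_k)=\ep_1$. The corresponding ball for $w_k$ is admissible by Step 2. So Proposition \ref{small} b) shows that a subsequence of $V_k$ converges in $C^1_{loc}$ on the slab $\{|z|<\frac18\}$ to an $n$-harmonic function $V$. By \eqref{max}, $V$ does not depend on $z$. Thus $V$ is $n$-harmonic on $\R^n$, and $\int_{\R^n}|\nabla V|^ndy\le K_1/b_m$.

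Let $\varphi$ be a cut-off function for $B^n_R\subset B^n_{2R}$, and let $\bar V$ be the mean of $V$ over $B^n_{2R}\setminus B^n_R$. Testing with $\varphi^n(V-\bar V)$ gives
$$\int_{B^n_R}|\nabla V|^ndy\le C\int_{B^n_{2R}\setminus B^n_R}|\nabla V|^ndy\to0\qquad\hbox{as }R\to\infty .$$
So $V$ is constant, and $\hat\mu$ vanishes on the slab. By translation invariance $\hat\mu=0$, which contradicts $\hat\mu(\overline{B_1})\ge\ep_1$.
\end{proof}

We can now finish the proof of Theorem \ref{t1}, returning to the original functions $w_k$. By Lemmas \ref{rect} and \ref{sharp}, $\Theta\ge b_mE(1-M^{n-1})$ on a dense subset of $\supp\nu$. Since $\Theta$ is upper semicontinuous, this also holds at $0$. By monotonicity,
$$\liminf_{k\to\infty}D_k(0,1)\ge\mu(B_1)\ge\Theta(0)\ge b_mE(1-M^{n-1}).$$
But \eqref{crit} gives $\limsup_kD_k(0,1)\le b_mE(1-\delta-M^{n-1})$, a contradiction. \hfill$\Box$

\section{The proof of Theorem \ref{t2}}

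We may assume that $u_k\to u$ almost everywhere, and that the measures of the triples of $u_k$ converge to $\mu$ and $S$. Testing the equation with $\varphi^pu_k$ and using \eqref{F2}, we find that
$$\lambda_k|u_kf(u_k)|\qquad\hbox{and}\qquad\lambda_k|F(u_k)|\log(2+|F(u_k)|)$$
are bounded in $L^1_{loc}$. By Vitali's theorem, $\lambda_kf(u_k)\to\lambda f(u)$ and $\lambda_kF(u_k)\to\lambda F(u)$ in $L^1_{loc}$. So $(\mu,S,G(u))$ is a stationary triple. By Fatou's lemma and Sobolev's inequality, $\lambda uf(u)$ and $|G(u)|\log(2+|G(u)|)$ belong to $L^1_{loc}$. Hence Lemma \ref{dens} applies. Together with (b), it shows that
\begin{equation}\label{ac}
\mu(A)=0\qquad\hbox{whenever}\qquad\Hm(A)=0 .
\end{equation}

Let $\Sigma$ be the set of points $x$ such that $\limsup_k\|u_k\|_{L^\infty(B_r(x))}=\infty$ for all small $r$. It is relatively closed, and by (a) we have $u_k\to u$ in $C^1_{loc}(\Omega\setminus\Sigma)$. We claim that
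\begin{equation}\label{low}
\Theta^*=\infty\ \hbox{ in case i)},\qquad\Theta^*\ge b_mE\ \hbox{ in case ii)},\qquad\hbox{on }\Sigma\setminus Z(u).
\end{equation}
Let $x\notin Z(u)$, and suppose that $p=n$ and $\Theta^*(x)<b_mE$. There are $\delta>0$ and arbitrarily small radii $r$ for which
$$\frac{r^{-m}\mu(\overline{B_r(x)})}{b_mE}+M(x,r)^{n-1}<1-\delta,$$
where $M$ refers to $u$. Fix one with $r\le r_0$. For large $k$, $u_k$ satisfies \eqref{crit}, and Theorem \ref{t1} gives $x\notin\Sigma$. For non-integer $p$, the same argument works whenever $\Theta^*(x)<\infty$. If \eqref{F1} holds for all $\beta>0$, we let $\beta\to0$. Then $E\to\infty$, while $Z(u)$ does not depend on $\beta$. This proves \eqref{low}.

By \eqref{low}, (b) and Lemma \ref{Z}, we have $\Hm\res\Sigma\le C\nu$, where $\nu=\mu\res\Sigma$. In particular $\Sigma$ has locally finite $\Hm$ measure and is Lebesgue null. So $\nabla u_k\to\nabla u$ almost everywhere, $u$ is a weak solution, and
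$$\mu=|\nabla u|^pdx+\nu,\qquad S=|\nabla u|^{p-2}\nabla u\otimes\nabla u\,dx+S\res\Sigma .$$

In case i), \eqref{low} and (b) give $\Hm(\Sigma)=0$. Then $\nu=0$ by \eqref{ac}. Thus $\int\varphi|\nabla u_k|^p\to\int\varphi|\nabla u|^p$ for all $\varphi\in C_0(\Omega)$, and the convergence is strong. The identity \eqref{triple} for the limit says that $u$ is stationary.

In case ii), \eqref{ac} gives $\nu(Z(u))=0$, so $\Theta\ge b_mE$ $\nu$-a.e. If $\nu=0$, we argue as in case i). Otherwise Lemma \ref{rect} gives $\nu=\theta\Hm\res\Sigma_0$ with $\theta\ge E$. Since $\Hm\res\Sigma\le C\nu$, we may take $\Sigma_0=\Sigma$. Inserting $S\res\Sigma=\frac1n\pi^\perp\nu$ into \eqref{triple}, we get
$$\mathcal T_u(X)+\frac1n\int\langle I-\pi^\perp,DX\rangle\,d\nu=0,$$
which is the stated identity.

Finally, let $u$ be locally bounded. (If $\lambda=0$, this follows from \cite{S}.) Then $u\in C^1$, $\mathcal T_u=0$ and $Z(u)=\emptyset$. The measure $|\nabla u|^pdx$ has density zero everywhere, so \eqref{low} gives $\Sigma=\supp\nu$. This proves iii). \hfill$\Box$

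\section{The test function 1}

In this section we show that \eqref{crit} is sharp. Let $p=n$ and $\sigma=0$. Assume that $f$ is increasing for large $t$, and that $t^{-n'}\log f(t)\to\beta$ as $t\to+\infty$. The same limit then holds for $F$. We fix $M\in(0,1)$ and $E'<E$ with
$$1<A:=M^{n-1}+\frac{E'}E<1+\delta .$$
For small $r$, put $\Lambda=n\log\frac1r$ and $c=(M\Lambda/\beta)^{1/n'}$. Let $B$ be the unit ball of $\R^n$, and consider
\begin{equation}\label{J}
J=\sup\Big\{\int_BF(c+v)\,dy:\ 0\le v\in W^{1,n}_0(B),\ \int_B|\nabla v|^ndy\le E'\Big\}.
\end{equation}
Since $E'<E$, this problem is subcritical for \eqref{TM}. By Schwarz symmetrization it has a radially nonincreasing maximizer $v$. This function has energy $E'$, and it is a $C^1$ solution of
\begin{equation}\label{EL}
-\Delta_nv=\hat\lambda f(c+v),\qquad\hat\lambda=E'\Big/\int_Bvf(c+v)\,dy .
\end{equation}

We estimate $J$ with Moser's function
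\begin{equation}\label{moser}
\psi_s(y)=\Big(\frac{E'}{\omega_{n-1}s}\Big)^{1/n}\min\Big\{s,\log\frac1{|y|}\Big\},
\end{equation}
which has energy $E'$. Choose $ns=\Lambda E'/(EM^{n-1})$. This gives equality in the H\"older inequality at the end of Step 2 in section 4, that is,
$$\beta(c+\psi_s)^{n'}=A^{1/(n-1)}(\Lambda+ns)\qquad\hbox{on }\{|y|\le e^{-s}\}.$$
As $A>1$, there is $\eta>0$ such that $J\ge e^{(1+\eta)\Lambda}$ for small $r$. On the other hand $F(c)\le e^\Lambda$. Since $f$ is increasing on $[c,\infty)$,
$$\int_Bvf(c+v)\,dy\ge J-|B|F(c)\ge E'e^\Lambda .$$
Hence $\lambda=\hat\lambda r^{-n}\le1$. Also $|B|F(c+v(0))\ge J$, so $\beta(c+v(0))^{n'}\ge\Lambda$ for small $r$. As $M<1$, this implies $v(0)\to\infty$.

Now $u(z,y)=c+v(y/r)$ is a $C^1$ solution of \eqref{eq} in $B_r\subset\R^m\times\R^n$. It satisfies $D(0,r)\le b_mE'$ and $u_{0,r}=c+O(1)$. So $M(0,r)\to M$, and the left side of \eqref{crit} is less than $1+\delta$ for small $r$. But $u(0)-u_{0,r}\to\infty$, and the conclusion of Theorem \ref{t1} fails.

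\section{The test function 2}

First we show that the value $\theta=E$ occurs in Theorem \ref{t2}. Let $p=n$, $\sigma=0$ and $F(t)=|t|^ne^{\beta|t|^{n'}}$. We solve \eqref{J} with $c=0$ and $E'=E_k\uparrow E$, and we denote the maximizers, maxima and multipliers by $v_k$, $J_k$ and $\lambda_k$.

For $E'=E$, the function \eqref{moser} satisfies $\beta\psi_s^{n'}=ns$ on $\{|y|\le e^{-s}\}$. Hence $\int_BF(\psi_s)\,dy\ge|B|(ns/\beta)^{n-1}$, which is unbounded in $s$. By monotone convergence, $J_k\to\infty$. Since $tf(t)\ge nF(t)$, we get $\lambda_k\to0$ from \eqref{EL}. For every $t>0$,
$$\lambda_k\int_Bf(v_k)\,dy\le\lambda_k|B|f(t)+\frac Et ,$$
so the left side tends to $0$. For fixed $\rho\in(0,1)$, the values $v_k(\rho)$ on $\{|y|=\rho\}$ are bounded, because $v_k$ is radially nonincreasing. Testing \eqref{EL} with $\min\{v_k,v_k(\rho)\}$ gives
$$\int_{\rho<|y|<1}|\nabla v_k|^ndy\le v_k(\rho)\,\lambda_k\int_Bf(v_k)\,dy\to0 .$$
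Thus $v_k\wto0$ and $|\nabla v_k|^ndy$ converges to $E$ times the Dirac mass at $0$. The solutions $u_k(z,y)=v_k(y)$ on $B^m_1\times B$ concentrate on $B_1^m\times\{0\}$ with $\theta\equiv E$.

Next we show that singular points exist, for every $p\in[2,N)$. Let $a=(p-1)/\beta$ and
$$u(x)=\Big(\frac p\beta\log\frac1{|x|}\Big)^{1/p'}.$$
Then $|\nabla u|^{p-1}=a^{p-1}|x|^{1-p}u^{-1}$ and $|x|^{-p}=e^{\beta u^{p'}}$. In a small punctured ball we get $-\Delta_pu=f(u)$, where
$$f(t)=\big(ma^{p-1}t^{-1}+a^pt^{-1-p'}\big)e^{\beta t^{p'}}\qquad\hbox{for }t\ge1 .$$
We extend $f$ to a continuous function which vanishes for $t\le0$. Then \eqref{F1} and \eqref{F2} hold.

The functions $|\nabla u|^p$, $F(u)$ and $uf(u)$ are radial and $O(|x|^{-p})$. Moreover $\int_{\partial B_\rho}X\cdot e=O(\rho^N)$ for smooth $X$. So the boundary terms on $\partial B_\rho$, both in the weak form of the equation and in \eqref{stat}, are $O(\rho^m)$. Hence $u$ is an unbounded stationary solution. It satisfies
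$$D(0,r)\to0,\qquad M(0,r)\to1\qquad\hbox{as }r\to0 .$$
Therefore the bound on $M$ in Theorem \ref{t1} cannot be relaxed to $1+\delta$, for any $p$, however small the energy is.

\end{document}
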